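\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spp}{\mathrm{supp}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\xb}{{\bf x}}
\newcommand{\yb}{{\bf y}}
\newcommand{\vb}{{\bf v}}

\begin{document}
\title[Lattice simplices attaining Nill's bound]{A short proof of the classification of \\ lattice simplices attaining Nill's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nill's bound states that, apart from lattice pyramids, lattice simplices of degree $s\geq 1$ have dimension at most $4s-2$.
Higashitani showed that only the simplices of binary simplex codes attain it.
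We obtain the bound and this classification together from a single average:
the mean weight of those elements of the associated finite abelian group which are nonzero in a fixed coordinate.
A separate short induction proves Higashitani's second theorem,
that the simplices attaining the refined bound $d+1\leq\sum_{k\geq0}\lfloor 2s/2^k\rfloor$ on the dimension $d$ are given by binary codes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}
A {\em lattice polytope} is the convex hull of finitely many points of $\Z^d$.
Two of them are {\em unimodularly equivalent} if an affine automorphism of $\Z^d$ carries one to the other.
The {\em degree} $\deg(P)$ of a $d$-dimensional lattice polytope $P\subset\R^d$ is the degree of the polynomial
$$h^*_P(t)=(1-t)^{d+1}\sum_{k\geq0}|kP\cap\Z^d|\,t^k.$$
We call $P$ a {\em lattice pyramid} if it is the convex hull of a facet and a vertex at lattice distance one from that facet.
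We write $[n]=\{1,\ldots,n\}$.

\subsection{Main Results}
Nill \cite[Theorem 7]{N08} showed that a lattice simplex of degree $s\geq1$ and dimension greater than $4s-2$ must be a lattice pyramid.
Our purpose is a short proof of Higashitani's description of the boundary case.
The group $\Lambda_\Delta$ and the simplex $\Delta(r+2)$ below are defined in Sections \ref{sec:group} and \ref{sec:code}.

\begin{theorem}[{\cite[Main Result 1]{H}}]\label{main1}
Let $s\geq1$. If a lattice simplex $\Delta$ has degree $s$ and dimension $4s-2$ and is not a lattice pyramid,
then $s=2^r$ for an integer $r\geq0$, and $\Delta$ is unimodularly equivalent to the simplex $\Delta(r+2)$
of the binary simplex code of dimension $r+2$.
\end{theorem}

Higashitani also refined Nill's bound by means of the function
$$f(M)=\sum_{k\geq0}\left\lfloor \frac{M}{2^k}\right\rfloor\qquad(M\in\Z_{\geq0}),$$
and studied the case of equality. We reprove this as well.

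\begin{theorem}[{\cite[Proposition 2.3 and Main Result 2]{H}}]\label{main2}
Let $s\geq1$. If a lattice simplex $\Delta$ has degree $s$ and dimension $d$ and is not a lattice pyramid, then $d+1\leq f(2s)$.
Equality forces $\Lambda_\Delta\subset\{0,1/2\}^{d+1}$.
\end{theorem}

\subsection{Earlier Proofs and Related Work}
The only earlier proofs of the two theorems known to us are those of \cite{H}.
There, Nill's greedy procedure gives a shortest list of elements of $\Lambda_\Delta$ whose supports cover all coordinates.
For Theorem \ref{main1}, one shows that every cell of the Venn diagram of these supports is nonempty, and deduces that the list generates a simplex code.
An exchange argument and a divisibility argument then exclude any further elements.
The proof of Theorem \ref{main2} is an induction which splits off a simplex code.
It relies on Theorem \ref{main1} and on a second exchange argument.

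Our proof of Theorem \ref{main1} needs no covering list and no induction.
We fix a coordinate and average the weight over the elements which are nonzero there.
That coordinate contributes $1$, and each of the other $d$ coordinates contributes at least $1/2$.
Weights are at most $2s$, so $2s\geq1+d/2$, which is Nill's bound.
In the case of equality, the same computation shows at once that the group is a binary code of constant weight with no repeated coordinate.
For Theorem \ref{main2} we keep Nill's halving step, and show that in the case of equality
the elements of largest weight generate the group and have order two.

Several ingredients have precedents in coding theory.
Summing weights coordinate by coordinate over a whole code is Plotkin's method \cite{P}.
The last step in our proof of Theorem \ref{main1} is an easy case of Bonisoli's theorem on linear codes of constant weight \cite{B};
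such codes were applied to lattice simplices by Batyrev and Hofscheier \cite{BH}.
The halving step is the analogue, for the largest weight, of the residual code argument for the Griesmer bound.
For linear codes, it yields the {\em antiGriesmer bound} of \cite{CX, ZCLL}; see Deng \cite{D} for this approach and its equality cases.
Our generation statement is the analogue of the known fact that a binary code meeting the Griesmer bound
is spanned by its words of minimum weight (see \cite{vT, DM}).
These results on linear codes presuppose a ground field, whereas here the main point is to prove that $\Lambda_\Delta$ is a vector space over $\F_2$.
We do not invoke any of them, nor any lemma of \cite{H}.

\subsection{Organization}
Section \ref{sec:group} recalls the standard passage from simplices to finite abelian groups,
and proves a proposition needed only for Theorem \ref{main2}.
Section \ref{sec:code} defines $\Delta(r+2)$.
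Section \ref{sec:proof} contains the proofs of both theorems.

\section{The finite abelian group of a lattice simplex}\label{sec:group}

For $\xb=(x_1,\ldots,x_n)\in(\R/\Z)^n$, we use the following notation:
\begin{itemize}
\item $\spp(\xb)=\{i\in[n]:x_i\neq0\}$ is its {\em support};
\item $\wt(\xb)=|\spp(\xb)|$ is its {\em weight};
\item $\height(\xb)$, its {\em height}, is the sum of the representatives of the $x_i$ in $[0,1)$.
\end{itemize}
A subgroup of $(\R/\Z)^n$ has {\em full support} if no coordinate vanishes identically on it.

To a lattice simplex $\Delta\subset\R^d$ with vertices $\vb_1,\ldots,\vb_{d+1}$ one attaches the finite group
$$\Lambda_\Delta=\Bigl\{\xb\in(\R/\Z)^{d+1}:\sum_{i=1}^{d+1}x_i(\vb_i,1)\in\Z^{d+1}\Bigr\}.$$
We quote two standard facts. Every finite subgroup of $(\R/\Z)^{d+1}$ with integer heights is of this form \cite[Theorem 2.3]{BH}.
Also, $h^*_\Delta(t)=\sum_{\xb\in\Lambda_\Delta}t^{\height(\xb)}$ \cite[Corollary 3.11]{BR}, so $\deg(\Delta)$ is the largest height in $\Lambda_\Delta$.
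The next lemma is standard too.

\begin{lem}[{cf. \cite{BH} and \cite[Lemma 11]{N08}}]\label{basic}
Let $\Delta$ be a lattice simplex of degree $s$.
\begin{itemize}
\item[(a)] The subgroup $\Lambda_\Delta$, taken up to permutation of coordinates, determines $\Delta$ up to unimodular equivalence.
\item[(b)] If $\Delta$ is not a lattice pyramid, then $\Lambda_\Delta$ has full support.
\item[(c)] All weights in $\Lambda_\Delta$ are at most $2s$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Suppose that $\Lambda_\Delta=\Lambda_{\Delta'}$ after renumbering the vertices.
Then the linear map $(\vb_i,1)\mapsto(\vb_i',1)$ sends $\Z^{d+1}$ onto itself,
and its restriction to $\R^d\times\{1\}$ is the required equivalence.

(b) If the $i$th coordinate vanishes on $\Lambda_\Delta$, then the $i$th barycentric coordinate of every point of $\Z^d$ is an integer.
Hence $\vb_i$ is at lattice distance one from the opposite facet.

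(c) Each nonzero coordinate of $\xb$ contributes exactly $1$ to $\height(\xb)+\height(-\xb)$, and this sum is at most $2s$.
\end{proof}

The rest of this section is not used for Theorem \ref{main1}.
Part (a) below is Higashitani's refinement \cite[Proposition 2.3]{H} of \cite[Theorem 10]{N08},
and the argument for (c) is a variant of that for \cite[Lemma 2.4]{H}.
The simplification comes from carrying (b) through the induction.

\begin{prop}\label{generate}
Let $M\geq0$ be an integer, and let $\Lambda\subset(\R/\Z)^n$ be a finite subgroup with full support whose weights are at most $M$.
\begin{itemize}
\item[(a)] We have $n\leq f(M)$.
\item[(b)] If $n=f(M)$, then the elements of weight $M$ form a nonempty generating set of $\Lambda$.
\item[(c)] If $n=f(M)$ and $M$ is even, then $\Lambda\subset\{0,1/2\}^n$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $M$. If $M=0$, then $n=0$ and all claims are trivial.
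Let $M\geq1$ and $m=\lfloor M/2\rfloor$, so that $f(M)=M+f(m)$.

(a) Let $\xb\in\Lambda$ be any element of largest weight, say $w$, and let $\pi$ be the projection which deletes the coordinates in $\spp(\xb)$.
Let $\yb\in\Lambda$. The elements $\yb$ and $\yb+\xb$ agree outside $\spp(\xb)$,
and at each coordinate in $\spp(\xb)$ at least one of them is nonzero. Thus
\begin{equation}\label{halve}
2w\geq\wt(\yb)+\wt(\yb+\xb)\geq w+2\,\wt(\pi(\yb)).
\end{equation}
So the group $\pi(\Lambda)\subset(\R/\Z)^{n-w}$, which has full support, has weights at most $m$.
By induction, $n\leq w+f(m)\leq f(M)$.

(b) If $n=f(M)$, then $w=M$ and $n-w=f(m)$. Put
$$Y=\{\yb\in\Lambda:\wt(\pi(\yb))=m\}.$$
By induction, $Y$ is the full preimage of a nonempty generating set of $\pi(\Lambda)$. Hence it is nonempty and generates $\Lambda$.
For $\yb\in Y$, the right-hand side of \eqref{halve} is $M+2m\geq2M-1$, so $\yb$ or $\yb+\xb$ has weight $M$.
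Since $\xb$ has weight $M$ too, $\yb$ lies in the subgroup generated by the elements of weight $M$.

(c) Now $M=2m$, so \eqref{halve} is an equality for every $\yb\in Y$. Fix $i\in\spp(\xb)$.
Equality means that one of $y_i$ and $y_i+x_i$ is zero. Thus $y_i\in\{0,-x_i\}$ for all $\yb\in Y$.
As $Y$ is nonempty and $Y+\xb=Y$, the set $\{0,-x_i\}$ contains a coset of the group generated by $x_i$. Therefore $x_i=1/2$.
Since $\xb$ was an arbitrary element of weight $M$, the claim follows from (b).
\end{proof}

\begin{rem}
Part (c) fails for odd $M$. The elements $\frac13(1,0,1,1)$ and $\frac13(0,1,1,2)$ generate a group
whose nonzero elements all have weight $3$, and $f(3)=4$.
This is why the induction passes through (b) rather than (c).
\end{rem}

\section{The simplices of binary simplex codes}\label{sec:code}

Let $r\geq0$, let $V$ be an $\F_2$-vector space of dimension $r+2$,
and let $\ell_1,\ldots,\ell_n$ be its $n=2^{r+2}-1$ nonzero linear forms.
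The {\em binary simplex code} of dimension $r+2$ is
$$\{(\ell_1(v),\ldots,\ell_n(v)):v\in V\}\subset\F_2^n.$$
Equivalently, it is the row space of a matrix having each nonzero vector of $\F_2^{r+2}$ as a column exactly once.
Up to the order of the coordinates, it depends only on $r$.
Identifying $\F_2$ with $\{0,1/2\}\subset\R/\Z$ turns it into a subgroup $B(r+2)\subset(\R/\Z)^n$.

A nonzero $v\in V$ is annihilated by exactly half of all linear forms.
So each nonzero element of $B(r+2)$ has weight $2^{r+1}$ and height $2^r$.
As in \cite{H}, we write $\Delta(r+2)$ for the lattice simplex whose group is $B(r+2)$.
Its degree is $2^r$ and its dimension is $4\cdot2^r-2$.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec:proof}

Suppose that the lattice simplex $\Delta$ has dimension $d$ and degree $s\geq1$ and is not a lattice pyramid.
Put $\Lambda=\Lambda_\Delta$. For $i\in[d+1]$, let
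\begin{itemize}
\item $K_i=\{\xb\in\Lambda:x_i=0\}$ and $S_i=\Lambda\setminus K_i$;
\item $m_i=|\Lambda|/|K_i|$, the number of values of the $i$th coordinate on $\Lambda$.
\end{itemize}
By Lemma \ref{basic} (b), we have $S_i\neq\emptyset$ and $m_i\geq2$.

\subsection{Key Lemma}
Knowing that one coordinate is nonzero does not make another more likely to be zero.

\begin{lem}\label{key}
For all $i,j\in[d+1]$, we have $|S_i\cap S_j|\geq(1-1/m_j)\,|S_i|$.
\end{lem}
\begin{proof}
The $j$th coordinate is a homomorphism taking at most $m_j$ values on the group $K_i$, so $|K_i\cap K_j|\geq|K_i|/m_j$. Hence
\[
|S_i\setminus S_j|=|K_j|-|K_i\cap K_j|\leq\frac{|\Lambda|-|K_i|}{m_j}=\frac{|S_i|}{m_j}.\qedhere
\]
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $i\in[d+1]$ and average the weight over $S_i$. Lemma \ref{basic} (c) and Lemma \ref{key} give
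\begin{equation}\label{chain}
\begin{split}
2s\;\geq\;\frac1{|S_i|}\sum_{\xb\in S_i}\wt(\xb)
&\;=\;1+\sum_{j\neq i}\frac{|S_i\cap S_j|}{|S_i|}\\
&\;\geq\;1+\sum_{j\neq i}\Bigl(1-\frac1{m_j}\Bigr)\;\geq\;1+\frac d2.
\end{split}
\end{equation}
Since $d=4s-2$, the two ends agree. So all three inequalities are equalities, for every $i$.
We read them from last to first.
\begin{itemize}
\item Every $m_j$ equals $2$. Thus $\Lambda\subset\{0,1/2\}^{d+1}$ is an $\F_2$-vector space,
and the coordinates are nonzero linear forms on it.
\item For $j\neq i$ we have $|S_i\cap S_j|=|S_i|/2$, so $S_i\neq S_j$. Thus these $4s-1$ forms are distinct.
\item Every element of every $S_i$, that is, every nonzero element of $\Lambda$, has weight $2s$.
\end{itemize}
Summing the weights over all of $\Lambda$ now gives
$$2s\,(|\Lambda|-1)=\sum_{i=1}^{4s-1}|S_i|=(4s-1)\frac{|\Lambda|}{2},$$
that is, $|\Lambda|=4s$. Hence $s=2^r$, where $r=\dim_{\F_2}\Lambda-2\geq0$.
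The space $\Lambda$ has exactly $4s-1$ nonzero linear forms, so each of them occurs exactly once as a coordinate.
This says that $\Lambda=B(r+2)$ up to the order of the coordinates, and Lemma \ref{basic} (a) finishes the proof.
\end{proof}

\begin{rem}
The hypothesis $d=4s-2$ is not needed to derive \eqref{chain}. So \eqref{chain} also proves Nill's bound $d\leq4s-2$ for simplices.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{basic}, the group $\Lambda$ has full support and weights at most $2s$.
Apply parts (a) and (c) of Proposition \ref{generate} with $n=d+1$ and $M=2s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} V. Batyrev and J. Hofscheier,
Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb{C})$ and coding theory, arXiv:1309.5312.

\bibitem{BR} M. Beck and S. Robins,
{\em Computing the Continuous Discretely}, Undergraduate Texts in Mathematics, Springer, 2007.

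\bibitem{B} A. Bonisoli,
Every equidistant linear code is a sequence of dual Hamming codes, {\em Ars Combin.} {\bf 18} (1984), 181--186.

\bibitem{CX} H. Chen and C. Xie,
Linear codes from projective linear anticodes revisited, arXiv:2406.07112.

\bibitem{D} H. Deng,
The generalized Griesmer and antiGriesmer bounds, arXiv:2608.04495.

\bibitem{DM} S. M. Dodunekov and N. L. Manev,
An improvement of the Griesmer bound for some small minimum distances, {\em Discrete Appl. Math.} {\bf 12} (1985), 103--114.

\bibitem{H} A. Higashitani,
Lattice simplices of maximal dimension with a given degree, {\em Michigan Math. J.} {\bf 68} (2019), 193--210.
Statements are numbered as in arXiv:1605.00273.

\bibitem{N08} B. Nill,
Lattice polytopes having $h^*$-polynomials with given degree and linear coefficient, {\em European J. Combin.} {\bf 29} (2008), 1596--1602.

\bibitem{P} M. Plotkin,
Binary codes with specified minimum distance, {\em IRE Trans. Inform. Theory} {\bf 6} (1960), 445--450.

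\bibitem{vT} H. C. A. van Tilborg,
On the uniqueness resp. nonexistence of certain codes meeting the Griesmer bound, {\em Inform. and Control} {\bf 44} (1980), 16--35.

\bibitem{ZCLL} G. Zhang, B. Chen, L. Lin and H. Liu,
Improved antiGriesmer bounds for linear anticodes and applications, arXiv:2511.02519.

\end{thebibliography}

\end{document}
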